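\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{A Short Proof of the Connectivity of Horospheres in Euclidean
Buildings and of the Finiteness Properties of Rank One Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bux and Wortman showed that an $S$-arithmetic subgroup of an absolutely
almost simple group of rank one over a global function field is of type
$\mathrm{F}_{d-1}$, where $d$ is the sum of the local ranks. We give a
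short proof of this theorem and of the connectivity theorem for
horospheres in thick Euclidean buildings on which it rests.

The proof uses neither Morse theory nor connectivity results for
subcomplexes of spherical buildings. We order the apartments and push a
sphere, along straight lines, into one apartment that meets the horoball
in a bounded set.
\end{abstract}

\section{Introduction}

Fix a global function field $K$ and a finite nonempty set $S$ of places
of $K$, with completions $K_v$ and ring of $S$-integers $\OS$. Let $\bG$
be a connected, noncommutative, absolutely almost simple $K$-group. A
group is of type $\mathrm{F}_n$ if it has a classifying space with finite
$n$-skeleton. Our aim is a simpler proof of the main theorem of
\cite{BW11}:

\begin{theorem}[Bux--Wortman]\label{thm:main}
Suppose $\operatorname{rank}_K\bG=1$, and put
$d=\sum_{v\in S}\operatorname{rank}_{K_v}\bG$. Then $\bG(\OS)$ is of type
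$\mathrm{F}_{d-1}$.
\end{theorem}

We also reprove the geometric result behind it, for all thick buildings
and all slopes.

\begin{theorem}[Bux--Wortman]\label{thm:horo}
Let $X=X_1\times\dots\times X_k$ be a product of thick irreducible
Euclidean buildings, and let $d=\dim X$. Suppose that
$\xi\in\partial X=\partial X_1*\dots*\partial X_k$ has a nontrivial
coordinate in every factor. Then horospheres centered at $\xi$ are
$(d-2)$-connected, and so are complements of horoballs centered at $\xi$.
\end{theorem}

\subsection{Background}

Theorem~\ref{thm:main} is sharp by \cite{BW07}, and the case
$\bG=\mathrm{SL}_2$ is due to Stuhler \cite{Stu80}. The proof in
\cite{BW11} applies Morse theory to a Busemann function and has two hard
parts. One is Schulz's theorem that open hemisphere complexes in thick
spherical buildings are spherical \cite{Schu13}. The other is a depth
function on horizontal simplices, used to break ties. Bux, K\"ohl and
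Witzel \cite{BKW13} extended this method to all positive $K$-ranks. Young
\cite{You14} proved a Lipschitz version of Theorem~\ref{thm:horo} for
centers of rational slope, assembling fillings from downward links at
infinity. This gives a second, quantitative route to
Theorem~\ref{thm:main}.

The argument below involves no links of either kind and no depth
function. It quotes only classical reduction theory
(Theorem~\ref{thm:red}), textbook facts on algebraic groups and
buildings, and Brown's criterion. It does not address higher $K$-rank or
Lipschitz estimates.

\subsection{Outline of the proof}

Sections~\ref{sec:red} and~\ref{sec:horoballs} produce disjoint horoballs
in the building of $\bG(\OS)$ whose complement is cocompact. With these,
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:horo}, as shown in
Section~\ref{sec:fin}.

Theorem~\ref{thm:horo} takes three steps. First we find an apartment
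$A_0$ that meets the horoball in a bounded set
(Section~\ref{sec:general}). Then we well-order a covering family of
apartments, starting with $A_0$, so that each later one adds an open
convex polyhedron $Q$, and so that every line in $Q$ is parallel to a
line in $A_0$ (Section~\ref{sec:order}). It follows that no line in $Q$
stays close to the horoball. This is enough to push a sphere of dimension
at most $d-2$ out of $Q$ without entering the horoball
(Section~\ref{sec:conn}). The sphere ends up in $A_0$, where it
contracts.

\subsection{Attributions}

The passage from horospheres to finiteness properties follows
\cite{BW11}. Lemma~\ref{lem:siegel} is the classical argument for the
Siegel property; compare \cite{Bor69}.

The closest precedent for Sections~\ref{sec:order} and~\ref{sec:conn} is
a lemma of von Heydebreck \cite[Lemma~3.5]{vH03}. It arranges apartments
of a spherical building so that each meets its predecessors in a union of
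half-apartments. Schulz \cite{Schu13} and Bux, K\"ohl and Witzel
\cite{BKW13} combine it with radial projection to study complements of
convex sets in spherical buildings, and Schulz points out that this
argument fails for open hemisphere complexes. What we add is a Euclidean
version of the ordering in which the lines of each new piece are
controlled by the first apartment. This is the second assertion of
Proposition~\ref{prop:order}, and it allows the method to be applied
directly to horoballs.

Apartments in general position with respect to a point or chamber at
infinity are used in \cite{You14,LY17,Sche22}, and Dru\c{t}u \cite{Dru04}
studies traces of horoballs on apartments by exchanging half-apartments.
We claim no novelty for the statement of Lemma~\ref{lem:bounded}.

\section{Reduction Theory}\label{sec:red}

In this section and the next, $\operatorname{rank}_K\bG=1$ and
$\Gamma=\bG(\OS)$. Let $\bP$ be a minimal $K$-parabolic subgroup. Write
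$\mathfrak g\supset\mathfrak p\supset\mathfrak u$ for the Lie algebras of
$\bG$, of $\bP$, and of the unipotent radical of $\bP$, and let
$\chi(p)=\det(\Ad p|_{\mathfrak u})$. For $a\in\prod_{v\in S}K_v$, put
$|a|=\prod_{v\in S}|a_v|_v$, using normalized absolute values. By the
product formula, $|a|\geq1$ for nonzero $a\in\OS$. We set
\[
 G=\prod_{v\in S}\bG(K_v),\qquad P=\prod_{v\in S}\bP(K_v),\qquad
 P^1=\{p\in P: |\chi(p)|=1\}.
\]
The group $\Gamma$ is discrete in $G$. We use reduction theory in the
following form.

\begin{theorem}[Behr, Harder, Springer]\label{thm:red}
There is a finite set $F\subset\bG(K)$ of representatives for
$\Gamma\backslash\bG(K)/\bP(K)$, and it has the following properties.
\begin{enumerate}
\item[(a)] $G=\Gamma F\,\{p\in P:|\chi(p)|\geq t\}\,C$ for some $t>0$ and
some compact $C\subset G$.
\item[(b)] For each $f\in F$, the group $P\cap f^{-1}\Gamma f$ is a
cocompact subgroup of $P^1$.
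\end{enumerate}
\end{theorem}

Finiteness and (a) are \cite[S\"atze~8 and~9]{Behr69}. As noted in
\cite{BW11}, Behr's technical hypotheses are removed by
\cite[Korollar~2.2.7]{Har69} and \cite{Spr94}. Part (b) is the usual
consequence of Godement's compactness criterion
\cite[Korollar~2.2.7]{Har69} for the anisotropic part of $\bP$, the unit
theorem for its split torus, and the cocompactness of $S$-arithmetic
subgroups in its unipotent radical.

\begin{lemma}\label{lem:siegel}
For each compact $L\subset G$ there is a $T>0$ with the following
property. If $g\in F^{-1}\Gamma F$ and $p^{-1}gp'\in L$ for some
$p,p'\in P$ with $|\chi(p)|,|\chi(p')|\geq T$, then $g\in\bP(K)$.
\end{lemma}

\begin{proof}
Fix $K$-bases of $\mathfrak u$ and $\mathfrak g/\mathfrak p$, which have
the same dimension. Let $\theta(g)$ be the determinant of the map
$\mathfrak u\to\mathfrak g/\mathfrak p$ induced by $\Ad g$. Since $\bP$
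acts on $\mathfrak g/\mathfrak p$ with determinant $\chi^{-1}$, we have
\[
 \theta(p^{-1}gp')=\chi(p)\chi(p')\theta(g).
\]
The hypothesis therefore gives $|\theta(g)|\leq T^{-2}\max_L|\theta|$.

As $\theta$ is a regular function defined over $K$ and $F$ is finite,
there is a nonzero $a\in\OS$ with
$a\,\theta(F^{-1}\Gamma F)\subset\OS$. So either $\theta(g)=0$ or
$|\theta(g)|\geq|a|^{-1}$, and large $T$ forces $\theta(g)=0$. But if
$g\in\bG(K)\setminus\bP(K)$, then $g\bP g^{-1}$ is opposite to $\bP$
because the $K$-rank is one. In that case $\Ad(g)\mathfrak u$ is a
complement of $\mathfrak p$, and $\theta(g)\neq0$.
\end{proof}

\section{Horoballs}\label{sec:horoballs}

The Bruhat--Tits building $X_v$ of $\bG(K_v)$ is thick, irreducible,
locally finite, and of dimension $\operatorname{rank}_{K_v}\bG$; see
\cite{Tits79}. The group $G$ acts properly and cocompactly on
$X=\prod_{v\in S}X_v$. Since $G/P$ is compact, we can fix a compact set
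$D\subset X$ with $X=PD$.

Our Busemann functions increase toward their centers: a ray $\rho$ gives
the function $x\mapsto\lim_{t\to\infty}(t-\operatorname{dist}(x,\rho(t)))$.
Thus horoballs are superlevel sets.

\begin{lemma}\label{lem:busemann}
There is a positive multiple $\beta$ of a Busemann function on $X$, whose
center has a nontrivial coordinate in every factor, such that
$\beta(px)=\beta(x)+\log|\chi(p)|$ for all $p\in P$ and $x\in X$.
\end{lemma}

\begin{proof}
Let $\bT\leq\bP$ be a maximal $K_v$-split torus. On $\bT$, the character
$\chi$ is the sum of the roots in $\mathfrak u$, with multiplicities. It
pairs positively with those roots and is orthogonal to the roots of the
Levi factor. As a linear form on the apartment of $\bT$, it therefore has
a nonzero gradient, pointing to a point $\xi_v\in\partial X_v$ fixed by
$\bP(K_v)$.

Let $\beta_v$ be a positive multiple of a Busemann function centered at
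$\xi_v$. The difference $\beta_v(px)-\beta_v(x)-\log|\chi(p)|_v$ does not
depend on $x$ and defines a continuous homomorphism $\bP(K_v)\to\R$. We
choose the multiple so that it vanishes on $\bT(K_v)$. It then vanishes
on the centralizer of $\bT$, which is compact modulo $\bT(K_v)$. It also
vanishes on root groups, which are unions of compact subgroups. These
groups generate $\bP(K_v)$, so $\beta=\sum_v\beta_v$ is as required.
\end{proof}

\begin{theorem}\label{thm:geometry}
Let $H=\{\beta>r\}$ with $r$ sufficiently large. Any two of the closed
horoballs $\gamma f\overline H$, for $\gamma\in\Gamma$ and $f\in F$, are
equal or disjoint. Moreover, $\Gamma$ acts cocompactly on
$Y=X\setminus\Gamma FH$.
\end{theorem}

\begin{proof}
Put $m=\max_D|\beta|$. By Lemma~\ref{lem:busemann},
\begin{equation}\label{eq:compare}
 \bigl|\beta(x)-\log|\chi(p)|\bigr|\leq m\qquad\text{whenever }x\in pD.
\end{equation}
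Suppose $f\overline H$ meets $\gamma f'\overline H$, and put
$g=f^{-1}\gamma f'$. Then $x=gx'$ for some $x,x'\in\overline H$. Choose
$p,p'\in P$ with $x\in pD$ and $x'\in p'D$. The element $p^{-1}gp'$ lies
in the compact set $\{h\in G:hD\cap D\neq\emptyset\}$, and
$|\chi(p)|,|\chi(p')|\geq e^{r-m}$. For large $r$,
Lemma~\ref{lem:siegel} gives $g\in\bP(K)$. Hence $f=f'$ and
$g\in P\cap f^{-1}\Gamma f\subset P^1$. So $g$ preserves $\beta$, and the
two horoballs agree.

By Theorem~\ref{thm:red}(a), we have $X=\Gamma F\{\beta\geq r_0\}$ with
$r_0=\log t+\min_{CD}\beta$. Thus the closed invariant set $Y$ lies in
$\Gamma F\{r_0\leq\beta\leq r\}$. The group $|\chi(P)|$ is discrete, so
\eqref{eq:compare} shows that the slab $\{r_0\leq\beta\leq r\}$ lies in
$P^1D'$ for a compact $D'\subset X$. By Theorem~\ref{thm:red}(b), each of
the finitely many sets $fP^1D'$ is covered by the $\Gamma$-translates of
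a compact set.
\end{proof}

\section{An Apartment in General Position}\label{sec:general}

From here through Section~\ref{sec:conn}, $X$ and $\xi$ are as in
Theorem~\ref{thm:horo}, and $\beta$ is a Busemann function centered at
$\xi$. Since $X$ is CAT(0), the function $\beta$ is concave and
$1$-Lipschitz. Cells of $X$ are products of simplices, and we call those
of top dimension \emph{alcoves}. Homotopies refer to the weak topology,
in which compact sets lie in finite subcomplexes. For locally finite $X$
this is the metric topology.

We use the complete system of apartments and four standard facts. They
can be found in \cite[Section~5.5 and Chapter~11]{AB08} and pass to
products factor by factor.
\begin{enumerate}
\item[(B1)] If two apartments share an alcove, their intersection is an
intersection of half-apartments, and it is fixed pointwise by a
type-preserving isometry from one apartment onto the other.
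\item[(B2)] Given a cell and a sector, some apartment contains the cell
and a subsector.
\item[(B3)] Sectors, up to having a common subsector, are the chambers of
a spherical building $\partial X$. Every apartment of $\partial X$ is the
boundary of an apartment of $X$.
\item[(B4)] In $X$ or in $\partial X$, a half-apartment and a chamber
with a panel on its boundary wall lie in a common apartment.
\end{enumerate}

Let $E\cong\R^d$ be the model apartment, with origin at a special vertex,
and let $W$ be its finite Weyl group. A \emph{chart} is a type-preserving
isometry $\phi$ from $E$ onto an apartment.

Fix a chamber of $\partial X$ containing $\xi$. The apartments with this
chamber at infinity cover $X$ by (B2). On each of them $\beta$ is affine,
with unit gradient pointing to $\xi$, and the isometries in (B1) match
these gradients. Hence there is a single $W$-orbit $\Omega$ of unit
vectors such that, for every chart $\phi$, the function $\beta\phi$ is
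affine on each alcove with gradient in $\Omega$. Let
$\Omega(\phi)\subset\Omega$ be the set of gradients that occur. By
concavity, there are constants $c_\omega$ with
\begin{equation}\label{eq:min}
 \beta\phi(x)=\min_{\omega\in\Omega(\phi)}
 \bigl(\langle\omega,x\rangle+c_\omega\bigr).
\end{equation}

\begin{lemma}\label{lem:bounded}
Some apartment meets every horoball centered at $\xi$ in a bounded set.
\end{lemma}

\begin{proof}
Choose $\phi$ with $\Omega(\phi)$ maximal under inclusion. We first show
that $\Omega(\phi)=\Omega$. Let $u$ be an interior point of a Weyl
chamber such that $\langle\,\cdot\,,u\rangle$ is injective on $\Omega$,
and let $\omega$ minimize this function on $\Omega(\phi)$. By
\eqref{eq:min}, the gradient of $\beta\phi$ is $\omega$ near $tu$ for all
large $t$.

Suppose some root $\alpha$ is positive on both $u$ and $\omega$, and let
$s\in W$ be its reflection. Take a wall $\{\alpha=k\}$ so far out that
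every element of $\Omega(\phi)$ occurs as a gradient in
$\{\alpha\leq k\}$, and that the gradient is $\omega$ near the point
where $\R_{\geq0}u$ crosses the wall. Let $c\subset\{\alpha\geq k\}$ be
an alcove with a panel in the wall that contains this point. By thickness
and (B4), some chart $\psi$ agrees with $\phi$ on $\{\alpha\leq k\}$ and
has $\psi(c)\neq\phi(c)$.

The gradient of $\beta\psi$ on $c$ is a unit vector with the same
component along the wall as $\omega$, so it is $\omega$ or $s\omega$. If
it were $\omega$, then $\beta$ would have a strict local minimum on a
geodesic crossing the panel perpendicularly from $\phi(c)$ into
$\psi(c)$, against concavity. Hence
$\Omega(\psi)\supset\Omega(\phi)\cup\{s\omega\}$. But
$\langle s\omega,u\rangle<\langle\omega,u\rangle$, so
$s\omega\notin\Omega(\phi)$. This contradicts maximality.

Thus $\omega$ lies in the closed Weyl chamber of $-u$. That chamber was
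arbitrary, and each closed Weyl chamber contains exactly one point of
$\Omega$. So $\Omega(\phi)=\Omega$.

The vectors in $\Omega$ have a nonzero component in every irreducible
factor of $E$, so they span $E$. Their sum is fixed by $W$ and hence is
zero. Every nonzero vector therefore pairs negatively with one of them.
By \eqref{eq:min}, the polyhedra $\{\beta\phi\geq r\}$ contain no ray, so
they are bounded.
\end{proof}

\section{Ordering the Apartments}\label{sec:order}

Fix a chart $\phi_0$ with image $A_0$, and a minimal gallery
$e_0,e_1,\dots,e_N=-e_0$ of Weyl chambers in $E$. The gallery crosses
every wall through the origin exactly once. Let $\alpha_i$ be a linear
form that vanishes on the $i$th wall crossed and is positive inside
$e_0$. Then $\alpha_j$ is positive inside $e_i$ for $j>i$, and negative
there for $j\leq i$.

Let $\cA$ be the set of apartments containing a subsector of
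$\phi_0(e_0)$. They cover $X$ by (B2). Each $A\in\cA$ has a unique chart
$\phi_A$ that agrees with $\phi_0$ on a translate of $e_0$. For
$A,B\in\cA$, put
\[
 [A,B]=\{x\in E:\phi_A(x)=\phi_B(x)\}.
\]
By (B1), $\phi_A$ maps $[A,B]$ onto $A\cap B$, and $[A,B]$ is an
intersection of half-apartments. Since it contains a translate of $e_0$,
\begin{equation}\label{eq:inter}
 [A,B]=\bigcap_{j\in J}\{\alpha_j\geq k_j\}
 \qquad\text{for some }J\subset\{1,\dots,N\}.
\end{equation}
Write $A\sim_iB$ if $[A,B]$ contains a translate of $e_i$. This is an
equivalence relation, and it holds exactly when all $j\in J$ exceed $i$.
So $\sim_0$ has a single class, $\sim_i$ refines $\sim_{i-1}$, and
$\sim_N$ is equality.

\begin{lemma}\label{lem:exchange}
Suppose $A\sim_{i-1}B$ and $A\not\sim_iB$. Then there is a $B'\sim_iB$
such that $[A,B']$ is a half-apartment $\{\alpha_i\geq k\}$ containing
$[A,B]$.
\end{lemma}

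\begin{proof}
Consider the half-apartment of $\partial X$ given by
$\phi_A(\{\alpha_i\geq0\})$ and the chamber of $\partial X$ given by
$\phi_B(e_i)$. Since $A\sim_{i-1}B$, the chamber has a panel on the
boundary wall of the half-apartment. By (B3) and (B4), both lie in the
boundary of an apartment $B'$. Thus $B'$ contains a subsector of
$\phi_B(e_i)$, and a subsector of $\phi_A(e)$ for every Weyl chamber
$e\subset\{\alpha_i\geq0\}$. In particular $B'\in\cA$ and $B'\sim_iB$, so
$B'\neq A$. Each $\alpha_j$ with $j\neq i$ is negative inside one of
these chambers $e$. Hence \eqref{eq:inter} shows that
$[A,B']=\{\alpha_i\geq k\}$ for some $k$.

Let $x\in[A,B]$, and take $w$ in the relative interior of
$e_{i-1}\cap e_i$. Then $\alpha_i(w)=0$, and $\alpha_j(w)>0$ for $j>i$.
The inequalities defining $[A,B]$ have indices $j\geq i$, and those
defining $[B,B']$ have indices $j>i$. So for large $t$,
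\[
 x+tw\in[A,B]\cap[B,B']\subset[A,B'].
\]
Therefore $\alpha_i(x)=\alpha_i(x+tw)\geq k$.
\end{proof}

Two lines in $X$ are \emph{parallel} if their Hausdorff distance is
finite.

\begin{prop}\label{prop:order}
There is a well-ordering of $\cA$ with least element $A_0$ such that, for
each $A\neq A_0$, the set
\[
 Q_A=\phi_A^{-1}\Bigl(A\setminus\bigcup_{B<A}B\Bigr)
\]
has the following properties.
\begin{enumerate}
\item[(a)] It is empty, or it equals
$\bigcap_{i\in I}\{\alpha_i<k_i\}$ for a nonempty set $I$ and walls
$\{\alpha_i=k_i\}$.
\item[(b)] For every line $\ell\subset Q_A$, the line $\phi_A(\ell)$ is
parallel to $\phi_0(\ell)$.
\end{enumerate}
\end{prop}

\begin{proof}
We choose a representative of each $\sim_i$-class by induction on $i$,
starting with $A_0$ for $i=0$. A $\sim_{i-1}$-class with representative
$R$ splits into $\sim_i$-classes. The one containing $R$ keeps $R$ as its
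representative. In each of the others, Lemma~\ref{lem:exchange} lets us
choose a representative $R'$ such that $[R,R']$ has the form
$\{\alpha_i\geq k\}$. Well-order these $\sim_i$-classes, putting the
class of $R$ first.

Now order $\cA$ lexicographically. That is, $B<A$ if, at the first $i$
with $B\not\sim_iA$, the class of $B$ precedes the class of $A$. As there
are only $N$ steps, this is a well-ordering. Its least element is $A_0$.

Fix $A\neq A_0$, and let $A^i$ be the representative of its
$\sim_i$-class. Then $A^0=A_0$ and $A^N=A$, so
$I=\{i:A^i\neq A^{i-1}\}$ is nonempty. An index $i$ lies in $I$ exactly
when the class of $A$ is not the first one at step $i$, that is, when
some $B<A$ first differs from $A$ at step $i$. For such a $B$, the
apartment $B'$ of Lemma~\ref{lem:exchange} also precedes $A$, and
$[A,B]\subset[A,B']=\{\alpha_i\geq k\}$. Hence
$E\setminus Q_A=\bigcup_{B<A}[A,B]$ is a union of half-apartments
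$\{\alpha_i\geq k\}$ with $i\in I$, and every $i\in I$ occurs. Since
parallel walls form a discrete family, those with a given $i$ either have
a largest member or cover $E$. This proves (a).

If $\ell\subset Q_A$ is a line, then $\alpha_i$ is constant on $\ell$ for
all $i\in I$. The set $[A^{i-1},A^i]$ has the form $\{\alpha_i\geq k\}$
for $i\in I$ and is all of $E$ otherwise. In both cases it contains a
translate of $\ell$, so $\phi_{A^{i-1}}(\ell)$ and $\phi_{A^i}(\ell)$ are
parallel. Letting $i$ run from $1$ to $N$ gives (b).
\end{proof}

The sequence $A^0,\dots,A^N$ is the geometric counterpart of writing a
unipotent element as an ordered product of root group elements. No group
action is needed, however.

\section{Connectivity of Horospheres}\label{sec:conn}

The remaining ingredient is a statement about convex sets in $E$.

\begin{lemma}\label{lem:push}
Let $Q=\bigcap_{i\in I}\{\alpha_i<k_i\}$ with $I\neq\emptyset$. Let
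$b\colon E\to\R$ be concave, Lipschitz, and unbounded below on every line
in $Q$, and put $H=\{b>r\}$. Let $Z\subset\overline Q\setminus H$ be a
finite union of compact polytopes of dimension at most $d-2$. Then $Z$
can be deformed into $\partial Q$ within $\overline Q\setminus H$,
keeping $Z\cap\partial Q$ fixed.
\end{lemma}

\begin{proof}
Take $\eta$ inside $e_0$, so that all $\alpha_i(\eta)$ are positive. Put
$C=Q\cap H$, and let $\Sigma=C-\R_{\geq0}\eta$ be its shadow. Both are
open convex subsets of $Q$. In the two motions below, a point stops as
soon as it is on $\partial Q$.

Moving with velocity $\eta$ takes $x\in\overline Q$ to $\partial Q$ at
time
\[
 \tau(x)=\min_{i\in I}\frac{k_i-\alpha_i(x)}{\alpha_i(\eta)},
\]
which is continuous in $x$. Since $H$ is open, a point outside
$H\cup\Sigma$ avoids $H$ on the way. It therefore suffices to move $Z$
off $\Sigma$, and we may assume $C\neq\emptyset$.

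Let $V$ be the recession cone of $\Sigma$. It is closed, and for any
$p\in\Sigma$ it consists of the vectors $w$ with
$p+\R_{\geq0}w\subset\Sigma$. We claim that some $p\in C$ satisfies
$z-p\notin V$ for all $z\in Z$.

If $C$ is bounded, then $V=-\R_{\geq0}\eta$. The set $Z+\R\eta$ has
dimension at most $d-1$, and any point of the open set $C$ outside it
will do.

If $C$ is unbounded, it contains a ray $p_0+\R_{\geq0}w$ with $w\neq0$.
Suppose $-w\in V$. Then the line $\ell=p_0+\R w$ lies in
$\Sigma\subset Q$. The forms $\alpha_i$ with $i\in I$ are constant on
$\ell$, and hence so is $\tau$. Each $x\in\ell$ meets $H$ before time
$\tau(x)$, so $\ell$ stays within bounded distance of $H$. Then $b$ is
bounded below on $\ell$, a contradiction. Thus $-w\notin V$. For
$p=p_0+tw$, the vectors $(z-p)/t$ converge to $-w$ uniformly on $Z$ as
$t\to\infty$. So a large $t$ proves the claim.

Now move each $z\in Z$ radially along $p+t(z-p)$, for $t\geq1$. The
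stopping time, with values in $[1,\infty]$, is continuous because $p$
lies in the open convex set $Q$. No point enters $H$, since $H$ is convex
and contains $p$. The Minkowski functional of $\Sigma-p$ is continuous
and positive off $V$, so it has a positive minimum on $Z-p$. Hence, after
a bounded time, all points are outside $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horo}]
Put $H=\{\beta>r\}$ and $M=X\setminus H$. Since $\beta$ is affine on
cells, cutting the cells along the horosphere makes $M$ a complex of
convex polytopes. Let $A_0$ be the apartment from
Lemma~\ref{lem:bounded}, and order $\cA$ by
Proposition~\ref{prop:order}. The function $\beta$ is unbounded below on
every line in $A_0$, and hence on every line parallel to one of these. So
Lemma~\ref{lem:push} applies to each nonempty $Q_A$, with
$b=\beta\phi_A$.

Consider a map $\sigma\colon\mathbb S^n\to M$ with $0\leq n\leq d-2$. Its
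image lies in finitely many cells, so it lies in $\bigcup_{B\leq A}B$ for
some $A\in\cA$. Choose $\sigma$ within its homotopy class so that $A$ is
least. By cellular approximation, we may assume that the image lies in a
finite subcomplex of $M\cap\bigcup_{B\leq A}B$ of dimension at most $n$.

Suppose $A\neq A_0$. The set $\phi_A(\overline{Q_A})$ meets the union of
the earlier apartments exactly in $\phi_A(\partial Q_A)$. Apply
Lemma~\ref{lem:push} to the part of our subcomplex in
$\phi_A(\overline{Q_A})$, and leave the rest fixed. (If $Q_A$ is empty,
nothing needs to move.) This homotopes $\sigma$ within $M$ into
$\bigcup_{B<A}B$. The new image lies in finitely many cells of that
union, contradicting the minimality of $A$.

Hence $\sigma$ maps into $A_0\setminus H$. This is the complement of a
bounded open convex set in $\R^d$, so it is either $\R^d$ or homotopy
equivalent to $\mathbb S^{d-1}$. Thus $M$ is nonempty and $\sigma$ is
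null-homotopic, so $M$ is $(d-2)$-connected.

Moving along geodesic rays toward $\xi$ deformation retracts $M$ onto the
horosphere $\{\beta=r\}$, which is therefore $(d-2)$-connected too. The
same holds for $\{\beta<r\}$, since each of its compact subsets lies in
$\{\beta\leq r'\}$ for some $r'<r$.
\end{proof}

\begin{rem}
If $\xi$ has trivial coordinates in some factors, then the level and
sublevel sets of $\beta$ split off those factors, which are contractible.
Theorem~\ref{thm:horo} then holds with $d$ replaced by the total
dimension of the other factors. This recovers the last theorem of
\cite[Section~7]{BW11}.
\end{rem}

\section{Finiteness Properties of Rank One Groups}\label{sec:fin}

We use Brown's criterion \cite[Propositions~1.1 and~3.1]{Bro87} in this
form: a group is of type $\mathrm F_n$ if it acts cellularly on an
$(n-1)$-connected CW-complex with finite cell stabilizers and finitely
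many orbits of cells.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ and $Y$ be as in Theorem~\ref{thm:geometry}, so that $\dim X=d$.
A closed horoball that meets a cell contains one of its vertices. So each
cell meets only finitely many of our disjoint horoballs. Cutting along
their horospheres gives a $\Gamma$-invariant, locally finite subdivision
of $X$ in which $Y$ and the closed horoballs are subcomplexes. The action
of $\Gamma$ on $Y$ has finite cell stabilizers and finitely many orbits
of cells.

By Lemma~\ref{lem:busemann} and Theorem~\ref{thm:horo}, the horospheres
are $(d-2)$-connected. We can therefore extend the identity of $Y$, cell
by cell, to a retraction $Y\cup X^{(d-1)}\to Y$ that sends the cells in
each horoball into its horosphere. Since $X$ is contractible, any sphere
in $Y$ of dimension at most $d-2$ bounds a disk in $Y\cup X^{(d-1)}$.
The retraction carries this disk into $Y$. Thus $Y$ is
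$(d-2)$-connected, and $\Gamma$ is of type $\mathrm F_{d-1}$.
\end{proof}

\end{document}
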